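\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\p}{\partial}

\title[Euler symmetry of finite order]{Euler-symmetric projective varieties and symmetries of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

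\begin{document}

\begin{abstract}
Fu and Hwang proved that a nondegenerate projective variety with a $\C^{\times}$-action of Euler type at a general point is the model $M({\bf F})$ of its system of fundamental forms. We reach the same conclusion from finite data. If the fundamental forms have rank $r$, the action need only preserve the $(r+2)$-jet of the variety, cones over curves being the only exceptions. The action can also be replaced by a single automorphism acting on the tangent space by a scalar of order greater than $r$. Both bounds are optimal for every rank $r\geq 2$ and every dimension $n \geq 2$. In Picard number one we obtain optimal bounds independent of the rank: any scalar other than $\pm1$ suffices for Fano manifolds, and the $4$-jet suffices for linearly normal prime Fano manifolds with irreducible variety of minimal rational tangents.
\end{abstract}

\maketitle

\section{Introduction}

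In \cite{FH}, Fu and Hwang called a nondegenerate complex projective variety $Z\subset \BP V$ Euler-symmetric if a general point $x\in Z$ is fixed by a linear $\C^{\times}$-action on $Z$ which acts on $T_xZ$ by nontrivial scalars. Their main theorem (\cite[Theorem 3.7]{FH}) identifies these varieties with the models $M({\bf F})$ of symbol systems. Its hypothesis asks for a whole one-parameter group preserving the whole variety, as does that of the recent contact analogue \cite{FH2}.

This article determines how much of that hypothesis is needed. Let $r$ be the degree of the last nonzero fundamental form of $Z$ at a general point. We show that if the $(r+2)$-jet of $Z$ at a general point is preserved by an action of Euler type, then $Z$ is either $M({\bf F})$ or a cone over a curve. With the $(r+3)$-jet there is no exception (Theorem \ref{t.jet}). Here $Z$ is not assumed to have any automorphism, and its fundamental forms at different points are not assumed to be isomorphic. We deduce that $Z$ is $M({\bf F})$ as soon as a general point is fixed by one projective automorphism whose differential is a scalar of order greater than $r$ (Theorem \ref{t.finite}). Neither bound can be lowered, in any rank $r\geq2$ or dimension $n\geq 2$ (Examples \ref{e.jet} and \ref{e.finite}).

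Results of this type begin with Monge's fifth-order equation for conics and Fubini's third-order characterization of quadrics. They have been extended to many rational homogeneous models by moving frames and Lie algebra cohomology (\cite{Se}, \cite{L2}, \cite{HY}, \cite{LR}). The work closest to ours is Landsberg's \cite{L1}, which contains a generalized Monge system and the principle that the vanishing of enough consecutive Fubini forms forces the vanishing of the later ones. In particular, the case of $5$-jets in rank $2$ should be regarded as known. We use the same principle. Since an arbitrary $M({\bf F})$ is neither homogeneous nor nonsingular, the representation theory is replaced by a statement on first-order differential operators that holds for all symbol systems (Proposition \ref{p.operator}).

For Fano manifolds of Picard number one, the bounds no longer depend on the rank. Such a manifold is Euler-symmetric as soon as a general point is fixed by an automorphism whose differential is a scalar other than $\pm1$ (Theorem \ref{t.Fano}). No assumption is made on its variety of minimal rational tangents (VMRT). A linearly normal prime Fano manifold with irreducible VMRT is Euler-symmetric as soon as its $4$-jet at a general point is (Theorem \ref{t.prime}). The scalar $-1$ and the $3$-jet do not suffice (Example \ref{e.SL3}).

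\section{Jets of projective varieties and adapted frames}

Throughout, $Z\subset\BP V$ is an irreducible nondegenerate complex projective variety of dimension $n$. We set $W=\C^n$, with coordinates $z_1,\dots,z_n$. We write $\p_w$ for the derivative along $w\in W$ and $\p_k=\p/\p z_k$.

\begin{definition}[\cite{FH}]
A {\em symbol system of rank $r$} is a graded space of polynomials ${\bf F}=\oplus_{l=0}^rF^l\subset\Sym\, W^*$, stable under all $\p_w$, with $F^0=\C$, $F^1=W^*$ and $F^r\neq0$. Its {\em model} $M({\bf F})\subset\BP {\bf F}^*$ is the closure of the image of $W$ under the evaluation map.

For a nonsingular point $x\in Z$, the {\em fundamental form} $F^l_x\subset \Sym^lT^*_xZ$ consists of the terms of degree $l$ of the elements of $V^*$ vanishing on $Z$ to order at least $l$ at $x$. By Cartan's theorem (\cite[Theorem 3.3]{FH}), there is a dense Zariski open subset $Z^o\subset Z$ on which the $F^l_x$ have constant dimensions and ${\bf F}_x=\oplus_l F^l_x$ is a symbol system. Its rank is the {\em rank} of $Z$.
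\end{definition}

Every $M({\bf F})$ is Euler-symmetric by \cite[Theorem 3.7]{FH}. The only variety of rank $1$ is $\BP V$.

\begin{definition}
Let $x\in Z$ be a nonsingular point with maximal ideal ${\bf m}_x\subset\sO_{Z,x}$. The {\em $m$-jet} of $Z$ at $x$ is the finite subscheme
$$Z_m(x)={\rm Spec}\,(\sO_{Z,x}/{\bf m}_x^{m+1})\subset \BP V.$$
A {\em homothety} of $Z$ (resp.\ of $Z_m(x)$) at $x$ with {\em ratio} $\lambda\in\C^\times$ is a projective transformation which preserves $Z$ (resp.\ $Z_m(x)$), fixes $x$ and acts on $T_xZ$ by the scalar $\lambda$. The order of $\lambda$ in $\C^\times$ may be infinite. We say that $Z$ is {\em Euler-symmetric to order $m$ at $x$} if $Z_m(x)$ is preserved by a linear $\C^\times$-action which acts on $T_xZ$ by nontrivial scalars.
\end{definition}

\begin{definition}
An {\em adapted frame} at $x\in Z^o$ is a basis $(f_a)$ of $V^*$ whose leading terms at $x$ form a basis of ${\bf F}_x$. Let $d(a)$ be the vanishing order of $f_a|_Z$ at $x$, with the indices chosen so that $d(0)=0$ and $d(1)=\dots=d(n)=1$. The functions $z_k=f_k/f_0$, $1\leq k\leq n$, are local coordinates on $Z$ and identify $T_xZ$ with $W$. On $Z$ we write
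$$f_a/f_0=H_a(z)=P_a(z)+\mbox{terms of higher degree},$$
where $P_a$ is homogeneous of degree $d(a)$. The frame is {\em $m$-homogeneous} if $H_a-P_a$ vanishes to order at least $m+1$ for every $a$. In that case $S_a$ denotes the part of degree $m+1$ of $H_a-P_a$.
\end{definition}

\begin{lemma}\label{l.frame}
For $x\in Z^o$ and $m\geq3$, the following are equivalent.
\begin{itemize}
\item[(a)] $Z$ is Euler-symmetric to order $m$ at $x$.
\item[(b)] $Z_m(x)$ has a homothety whose ratio has order greater than $m-2$.
\item[(c)] There is an $m$-homogeneous adapted frame at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Given (c), the action $f_a\mapsto s^{d(a)}f_a$ of $s \in \C^\times$ proves (a).

Assume (b), with ratio $\lambda$. The stabilizer of $Z_m(x)$ is an algebraic group, so we may replace the homothety by its semisimple part. For $l\leq m+1$, it preserves the subspace of $V^*$ of elements vanishing to order at least $l$. Hence there is an adapted frame in which the $f_a$ with $d(a)\leq m$ are eigenvectors. For these $a$ we obtain
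$$H_a(\lambda z)\equiv\lambda^{d(a)}H_a(z) \mod {\bf m}_x^{m+1}.$$
If $H_a$ had a nonzero term of degree $e$ with $2\leq d(a)<e\leq m$, then $\lambda^{e-d(a)}=1$ with $0<e-d(a)\leq m-2$. This is excluded, so (c) holds.
\end{proof}

Suppose that these conditions hold on a Zariski dense subset of $Z^o$. The pairs consisting of a point of $Z^o$ and an $m$-homogeneous frame at that point form a constructible set dominating $Z^o$. By generic smoothness, there is a holomorphic family of $m$-homogeneous frames over a nonempty connected analytic open subset $U\subset Z^o$. We fix such a family. All of $f_a,z_k,H_a,P_a,S_a$ now depend on the base point $x\in U$.

For $v\in T_xZ=W$, let $D_v$ denote differentiation with respect to the base point, and write $D_vf_a=\sum_b\omega_{ab}(v)f_b$. Define a function and a vector field near $0\in W$, both linear in $v$, by
$$\alpha(v)=\sum_b\omega_{0b}(v)H_b,\qquad \beta(v)=\sum_{k=1}^n\Big(\sum_b\omega_{kb}(v)H_b-\alpha(v)z_k\Big)\p_k .$$
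At a fixed point of $Z$, the derivative $D_vz_k$ is the $k$-th coefficient of $\beta(v)$. Differentiating $f_a/f_0=H_a(z)$ at a fixed point of $Z$ therefore gives
\begin{equation}\label{e.main}
\sum_b\omega_{ab}(v)H_b=D_vH_a+\delta(v)H_a,\qquad \delta(v):=\alpha(v)+\beta(v),
\end{equation}
where $D_v$ acts on the Taylor coefficients of $H_a$. Expand the operator $\delta$ as $\sum_{j\geq-1}\delta_j$, where $\delta_j=\alpha_j+\beta_j$ raises degrees by $j$. The coordinates vanish at the base point, so $\delta_{-1}(v)=\beta_{-1}(v)=-\p_v$.

\begin{lemma}\label{l.move}
At each $x\in U$, with $F^l=F^l_x$, we have the following.
\begin{itemize}
\item[(i)] $\delta_j(v)F^l\subset F^{l+j}$ if $j\geq1$ and $l+j\leq m-1$.
\item[(ii)] $D_vP_a+\delta_0(v)P_a\in F^{d(a)}$ if $d(a)\leq m-1$.
\item[(iii)] $\delta_{m-d(a)}(v)P_a-\p_vS_a\in F^m$ if $d(a)\leq m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
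For $e\leq m$, the part of degree $e$ of the left side of (\ref{e.main}) lies in $F^e$. On the right side, the only contribution of $H_a-P_a$ in degree at most $m$ is $-\p_vS_a$, in degree $m$.
\end{proof}

\section{Euler-symmetric projective variety determined by finite jets}

By an {\em operator of degree $j$} we mean a sum $\delta=\alpha+\beta$, where $\alpha\in\Sym^jW^*$ and $\beta$ is a vector field with coefficients in $\Sym^{j+1}W^*$. For $P\in\Sym^lW^*$, Euler's identity gives $\sum_kz_k\delta(\p_kP)=l\alpha P+(l-1)\beta(P)$, that is,
\begin{equation}\label{e.Euler}
\alpha P=\sum_kz_k\,\delta(\p_kP)-(l-1)\,\delta P .
\end{equation}

\begin{proposition}\label{p.operator}
Let ${\bf F}$ be a symbol system of rank $r$, and let $2\leq i\leq r$ and $i+j\geq r+2$. Let $\delta_v=\alpha_v+\beta_v$ be operators of degree $j$, depending linearly on $v\in W$, such that
\begin{itemize}
\item[(1)] $\delta_vF^l\subset F^{l+j}$ for $0\leq l\leq i-1$;
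\item[(2)] for each $P\in F^i$ there is a polynomial $S$ with $\delta_vP=\p_vS$ for all $v$.
\end{itemize}
If $\delta_vF^i\neq0$ for some $v$, then $i+j=r+2$ and there is a linear form $u$ with $F^l=\C u^l$ for all $2\leq l\leq r$.
\end{proposition}

\begin{proof}
By (1) we have $\delta_vF^{i-1}=0$. Hence (\ref{e.Euler}) gives $\alpha_vP=-(i-1)\delta_vP$ for $P\in F^i$. So the polynomial $1$-form $\theta$ defined by $\theta(\p_v)=\alpha_v$ is nonzero, and by (2), the form $P\theta$ is exact for every $P\in F^i$.

If $i+j\geq r+3$, then also $\delta_vF^{i-2}=0$. Applying (\ref{e.Euler}) to a nonzero element of $F^{i-1}$ gives $\theta=0$, a contradiction. Thus $i+j=r+2$, and in particular $j\geq2$.

{\em Step 1: $\dim F^i=1$.} Put $\rho=\theta(\sum_k z_k\p_k)/(r+3)$. For $0\neq P\in F^i$, Euler's identity shows that the homogeneous primitive of $P\theta$ is $\rho P$. Therefore $\rho\neq0$, and $dP/P=(\theta-d\rho)/\rho$ does not depend on $P$. So $F^i=\C P$.

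{\em Step 2: $P$ is a power of a linear form.} Note that if $Q$ is homogeneous, $u\neq 0$ is linear and $Q\,du$ is closed, then $Q$ is a scalar multiple of a power of $u$.

If $i<r$, a nonzero $g\in F^{i+1}$ satisfies $dg=P\,du$ for some linear $u\neq0$, and we are done. If $i=r$, the $\alpha_v$ are quadratic. We have $\delta_vF^{r-2}\subset\C P$ and $\delta_vF^{r-1}=0$, so (\ref{e.Euler}) applied to $\p_wP$ shows that $P$ divides $\alpha_v\,\p_wP$ for all $v,w$. Hence the product $Q$ of the distinct irreducible factors of $P$ divides every $\alpha_v$. If $\deg Q=2$, then $\theta=Q\,du$ for some linear $u\neq 0$. As $PQ\,du$ is closed, $Q$ is a multiple of $u^2$, which is absurd. So $\deg Q=1$.

We may now take $P=u^i$. Since ${\bf F}$ is stable under differentiation, $F^l=\C u^l$ for $i\leq l\leq r$, and $u^l\in F^l$ for all $l\leq r$.

{\em Step 3: the lower degrees.} Fix $v$ with $\alpha_v\neq0$ and drop it from the notation. From $\delta(u^{i-1})=0$ we get $\beta(u)=-\alpha u/(i-1)$. Then
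$$\alpha u^{i-2}/(i-1)=\delta(u^{i-2})\in F^r=\C u^r.$$
So $\alpha$ and $\beta(u)$ are nonzero scalar multiples of $u^j$ and $u^{j+1}$.

Suppose that $F^l\neq\C u^l$ for some $2\leq l\leq i-1$. Take the largest such $l$ and choose $g\in F^l\setminus\C u^l$. Since $j\geq2$, both $\delta F^l$ and $\delta F^{l-1}$ lie in $\C[u]$. By (\ref{e.Euler}), $u^{l+j-1}$ divides $\alpha g$. Hence $g=u^{l-1}y$ for a linear form $y$ independent of $u$. Differentiating $g$ shows that $h=u^{l-2}y$ belongs to $F^{l-1}$. But then $\beta(u)h=\delta g-u\,\delta h$ lies in $\C[u]$, a contradiction.
\end{proof}

\begin{theorem}\label{t.jet}
Let $Z\subset\BP V$ have rank $r\geq2$.
\begin{itemize}
\item[(i)] $Z$ is Euler-symmetric to order $r+3$ at a Zariski dense set of points if and only if it is projectively equivalent to $M({\bf F})$ for a symbol system ${\bf F}$.
\item[(ii)] $Z$ is Euler-symmetric to order $r+2$ at a Zariski dense set of points if and only if it is projectively equivalent to some $M({\bf F})$ or is a cone over a curve in $\BP^r$. (For $n=1$, the cone is the curve itself.)
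\end{itemize}
\end{theorem}

\begin{proof}
Take a holomorphic family of $m$-homogeneous frames on $U$, where $m\geq r+2$. Then $F^m=0$. By Lemma \ref{l.move} (i) and (iii), the operators $\delta_{m-i}(v)$ satisfy conditions (1) and (2) of Proposition \ref{p.operator} for each $2\leq i\leq r$, and $\delta_{m-i}(v)P_a=\p_vS_a$ when $d(a)=i$.

If $m\geq r+3$, the proposition shows that all $S_a$ vanish at every point of $U$. The same frames are then $(m+1)$-homogeneous. By induction on $m$ we get $H_a=P_a$ for all $a$, which says that $Z$ is $M({\bf F}_x)$. The converse in (i) holds because $M({\bf F})$ is Euler-symmetric.

Let $m=r+2$. If all $S_a$ vanish on $U$, we conclude by (i). Otherwise, shrink $U$ so that some $S_a$ is nonzero at every point. By Proposition \ref{p.operator}, after a holomorphic linear change of frame within each degree, we have $P_a=z_1^{d(a)}$ whenever $d(a)\geq2$. Let $V'_x\subset V^*$ be the $(r+1)$-dimensional span of $f_0$, $f_1$ and the $f_a$ with $d(a)\geq2$.

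We claim that $V'_x$ does not depend on $x$. We must show that $\omega_{ak}=0$ for these indices $a$ and for $2\leq k\leq n$. By the part of degree $1$ of (\ref{e.main}), it suffices to show that
$$\delta_1(1),\ \delta_0(z_1),\ \delta_{-1}(z_1^2)\ \in\ \C z_1.$$
This is clear for the third. For the second, Lemma \ref{l.move} (ii) gives $\delta_0(z_1^2)\in\C z_1^2$. For the first, Lemma \ref{l.move} (i) gives $\delta_1(z_1^r)=0$, so $\beta_1(z_1)=-\alpha_1z_1/r$. It also gives $\alpha_1z_1^{r-1}/r=\delta_1(z_1^{r-1})\in\C z_1^r$. Hence $\delta_1(1)=\alpha_1\in\C z_1$, which proves the claim.

The linear projection $\BP V\dashrightarrow\BP^r$ defined by $V'_x$ has rank $1$ on $Z$ at every point of $U$, so it maps $Z$ to a curve. The cone over this curve has dimension $n$ and contains $Z$, so it equals $Z$.

Conversely, let $Z$ be a cone over a nondegenerate curve $C\subset\BP^r$. For general $c\in C$, the scheme $C_{r+2}(c)$ has length $r+3$ and is in linearly general position. By \cite[Theorem 1]{EH}, every such scheme lies on a rational normal curve. Thus $Z$ has the same $(r+2)$-jet at a general point as a cone over a rational normal curve. That cone is the model with $F^l=\C z_1^l$ for $2\leq l\leq r$.
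\end{proof}

\begin{theorem}\label{t.finite}
Let $Z\subset\BP V$ have rank $r$. Suppose that at each point of a Zariski dense set, $Z$ has a homothety whose ratio has order greater than $r$. Then $Z$ is projectively equivalent to $M({\bf F})$ for a symbol system ${\bf F}$.
\end{theorem}

\begin{proof}
We may assume $r\geq2$. By Lemma \ref{l.frame} and Theorem \ref{t.jet}, we may also assume that $Z$ is a cone over a curve $C\subset\BP^r$. The homotheties preserve the vertex, so they induce homotheties of $C$ of order at least $3$ at infinitely many points.

The group of projective automorphisms of $C$ is therefore infinite. Hence the normalization of $C$ is $\BP^1$, and this group is a positive-dimensional algebraic subgroup of ${\rm PGL}_2$. It does not lie in the normalizer of a torus, because all elements of order at least $3$ in such a normalizer have the same two fixed points. So it contains $\mathbb G_a$, and $C$ is the closure of an orbit $[\exp(tN)e]$ with $N$ nilpotent. The nonzero vectors $N^le$ are independent, so $C$ is a rational normal curve.
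\end{proof}

\begin{example}\label{e.jet}
For all $r\geq2$ and $n\geq2$, the order $r+2$ in Theorem \ref{t.jet} cannot be replaced by $r+1$, even for nonsingular varieties.

For $r\geq3$, let $Z$ be the Segre product of $\BP^{n-1}$ and an elliptic normal curve in $\BP^{r-1}$. It has rank $r$. By \cite{EH}, it has the same $(r+1)$-jet at a general point as the product of $\BP^{n-1}$ and a rational normal curve, which is Euler-symmetric. But $Z$ is neither rational nor a cone.

For $r=2$, let $Z$ be the biregular projection of the Veronese variety $v_2(\BP^n)$ from a tensor of rank $n+1$. Its projective automorphism group is ${\rm PO}(n+1)$, and the stabilizer of a general point acts on the tangent space as ${\rm O}(n)$. So $Z$ is not Euler-symmetric. It has homotheties of ratio $-1$, and hence is Euler-symmetric to order $3$ by Lemma \ref{l.frame}.
\end{example}

\begin{example}\label{e.finite}
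For all $r\geq2$ and $n\geq2$, ratios of order exactly $r$ do not suffice in Theorem \ref{t.finite}. The polynomials
$$1,\ s,\ \dots,\ s^r,\quad t+(r+2)s^{r+1},\quad st+s^{r+2}$$
embed $\C^2$ in $\BP^{r+2}$. Let $Z$ be the closure of the image. Their span is stable under translations and under $(s,t)\mapsto(\lambda s,\lambda t)$ for $\lambda^r=1$. So $Z$ has a homothety of order $r$ at every point of $\C^2$.

In the coordinates $z_1=s$ and $z_2=t+(r+2)s^{r+1}$, the last polynomial is $z_1z_2-(r+1)z_1^{r+2}$. Thus $Z$ has rank $r$, and its model is the rational normal scroll $S(1,r)$, of degree $r+1$. Eliminating $z_2$ between two general hyperplane sections leaves an equation of degree $r+2$ in $z_1$. So $\deg Z=r+2$, and $Z$ is not Euler-symmetric. Cones over $Z$ give examples for $n>2$.
\end{example}

\section{Homotheties of Fano manifolds of Picard number one}

Let $X$ be a Fano manifold of Picard number one and dimension $n$. Let $\sK$ be a minimal rational component, as in \cite[Definition 5.2]{FH}. For general $x \in X$, the members $f:(\BP^1,0)\to(X,x)$ of $\sK$ are free. Up to reparametrization they form a projective manifold $\sK_x$, possibly disconnected, with
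\begin{equation}\label{e.tangent}
T_{[f]}\sK_x=H^0(f^*TX\otimes{\bf m}_0)/H^0(T\BP^1\otimes{\bf m}_0).
\end{equation}
Their tangent directions form the VMRT $\sC_x\subset\BP T_xX$. We use the following known results.

\begin{theorem}\label{t.known}
\begin{itemize}
\item[(i)] {\rm (\cite[Theorem 3.4]{Ke}, \cite[Theorems 1 and 2]{HM04})} For general $x$, the map $[f]\mapsto[f'(0)]$ is a finite birational morphism $\tau_x:\sK_x\to\sC_x$. Distinct minimal rational components have distinct VMRT at a general point.
\item[(ii)] {\rm (\cite{HM01}; see \cite[Theorem 5.3]{FH})} If $X\not\cong\BP^n$ and $\sC_x$ is irreducible and nonsingular for general $x$, then any VMRT-preserving biholomorphism between connected open subsets of $X$ extends to an automorphism of $X$.
\item[(iii)] {\rm (\cite[Theorem 5.5]{FH})} If $X$ is an equivariant compactification of a vector group and $\sC_x$ is nonsingular for general $x$, then $X$ has a $\C^\times$-action of Euler type at a general point.
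\end{itemize}
\end{theorem}

The next lemma is \cite[Proposition 13]{HM98}. We recall a proof to make clear that $\sC_x$ may be reducible.

\begin{lemma}\label{l.span}
If the distribution spanned by the $\sC_x$ is integrable, then it equals $TX$.
\end{lemma}

\begin{proof}
Extend it to a saturated subsheaf $E\subset TX$, of corank $q$. A general member $f$ of $\sK$ is tangent to $E$ and avoids the set, of codimension at least $2$, where $E$ is not a subbundle. The Bott connection is a holomorphic connection on $f^*(TX/E)$, which therefore has degree $0$. So $\det(TX/E)$ is trivial, and this yields a nonzero holomorphic $q$-form on $X$. Since $X$ is Fano, $q=0$.
\end{proof}

For a nonsingular closed subset $Y\subset\BP W$, let $\widehat Y\subset W$ be its affine cone, and let $T_\xi\subset W$ be the tangent space at $0\neq\xi\in\widehat Y$. Let $\aut(\widehat Y)$ be the Lie algebra of the group of linear automorphisms of $\widehat Y$. Its elements send each $\xi \in \widehat Y$ into $T_\xi$. The following lemma is a variant of the results of Hwang and Mok \cite{HM05} on prolongations of $\aut(\widehat Y)$.

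\begin{lemma}\label{l.nil}
Let $Y\subset\BP W$ be nonsingular and nondegenerate, possibly disconnected. Let $A:\Sym^2W\to W$ satisfy $A(\xi,\xi)=0$ for $\xi\in\widehat Y$, and assume that $A_w:=A(w,\cdot)$ lies in $\aut(\widehat Y)$ for all $w\in W$. Then $A_\xi^2=0$ for $\xi\in\widehat Y$. If $A_w$ is nilpotent for every $w\in W$, then $A=0$.
\end{lemma}

\begin{proof}
We have $A_\xi w=A_w\xi\in T_\xi$, and differentiating $A(\xi,\xi)=0$ gives $A_\xi T_\xi=0$. Hence $A_\xi^2=0$. Differentiating once more gives $A_\xi A_a=-A_aA_\xi$ for $a\in T_\xi$.

If $A\neq0$, there are $\xi,\eta\in\widehat Y$ with $\zeta:=A(\xi,\eta)\neq0$. The point $\exp(tA_\eta)\xi=\xi+t\zeta$ lies in $\widehat Y$, and the tangent space there is $(1+tA_\eta)T_\xi$. Let $t\to\infty$. Since $Y$ is closed and nonsingular, we get $\zeta\in\widehat Y$ and $T_\zeta\subset T_\xi+A_\eta T_\xi$.

In the same way $\eta+t\zeta\in\widehat Y$ for all $t$, so $\eta\in T_\zeta$. Write $\eta=b+A_\eta a$ with $a,b\in T_\xi$. Then
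$$\zeta=A_\xi\eta=A_\xi A_a\eta=-A_aA_\xi\eta=-A_a\zeta,$$
so $A_a$ is not nilpotent.
\end{proof}

\begin{theorem}\label{t.Fano}
Let $X$ be a Fano manifold of Picard number one. Suppose that each point of a Zariski dense subset is fixed by an automorphism acting on the tangent space by a scalar other than $\pm1$. Then $X\subset\BP H^0(X,L)^*$ is Euler-symmetric for every very ample line bundle $L$.
\end{theorem}

\begin{proof}
Put $V^*=H^0(X,L)$ and $G={\rm Aut}(X)\subset{\rm PGL}(V)$. We regard its Lie algebra $\fg$ both as the space of vector fields on $X$ and as a subalgebra of $\mathfrak{sl}(V^*)$.

By generic smoothness, on some analytic open set we can choose homotheties $g_x$ at $x$, with ratios $\lambda_x\neq\pm1$, depending holomorphically on $x$. Differentiating $g_x(x)=x$ along $v\in T_xX$ produces an element of $\fg$ with value $(1-\lambda_x)v$ at $x$. Thus $x$ lies in an open orbit of the identity component of $G$.

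Fix such a point $x$, put $\lambda=\lambda_x$, and let $\sigma$ be the semisimple part of $g_x$. By Theorem \ref{t.finite}, we may assume that $\lambda$ is a root of unity. In an adapted frame of eigenvectors, $\sigma$ multiplies $f_a/f_0$ by $\lambda^{d(a)}$, so $\sigma$ has finite order.

Let $\fg_\mu$ be the $\mu$-eigenspace of $\sigma_*$ on $\fg$. An eigenvector vanishing to order exactly $e$ at $x$ has eigenvalue $\lambda^{1-e}$. Hence $\fg_\lambda\to T_xX$ is surjective. Since $\lambda\neq\pm1$, the elements of $\fg_{\lambda^{-1}}$, of $\fg_{\lambda^2}$ and of the kernel of $\fg_\lambda\to T_xX$ all vanish to order at least $2$.

{\em Step 1: $\fg_\lambda$ lies in the Lie algebra $\fu$ of a unipotent subgroup.} Filter $V^*$ by the vanishing order at $x$. Elements of $\fg$ lower this order by at most $1$. Elements of $\fg_{\lambda^{-1}}$ preserve the filtration and change the eigenvalues of $\sigma$. As $\sigma$ is scalar on each graded piece, they raise the order by at least $1$. So they are nilpotent, and their brackets, which raise the order by at least $2$, are orthogonal to $\fg$ for the trace form of $V^*$. The kernel of this form is the Lie algebra $\fn$ of the unipotent radical $N$ of $G$. Hence the $\lambda^{-1}$-eigenspace of $\fg/\fn$ is commutative and consists of nilpotent elements.

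Choose a maximal compact subgroup of $G/N$ containing the image of $\sigma$. Conjugation with respect to its Lie algebra is an antilinear automorphism of $\fg/\fn$ which commutes with $\sigma$ and preserves nilpotency. It exchanges the eigenspaces for $\lambda$ and $\bar\lambda=\lambda^{-1}$. So the $\lambda$-eigenspace is also commutative and consists of nilpotent elements, and we can take $\fu=\fg_\lambda+\fn$.

{\em Step 2: $\sC_x$ is nonsingular.} Since $\sigma$ acts trivially on $\BP T_xX$, Theorem \ref{t.known} (i) shows that it preserves $\sK$ and acts trivially on $\sK_x$. So each $[f]\in\sK_x$ has a parametrization with $\sigma(f(t))=f(\lambda t)$, and $\sigma$ acts trivially on (\ref{e.tangent}). Consequently, an eigensection of $f^*TX$ which vanishes at $0$ and has eigenvalue other than $1$ is a multiple of $df(t^2\p_t)$, whose eigenvalue is $\lambda^{-1}$.

Write $f^*TX=\oplus_i\sO(a_i)$. The sections vanishing to order at least $e$ at $0$, modulo those vanishing to higher order, form a space of dimension $\#\{i: a_i\geq e\}$ on which $\sigma$ acts by $\lambda^{1-e}$. This eigenvalue is not $1$ for $e=2,3$. It follows that exactly one $a_i$ equals $2$ and the others are at most $1$. Therefore
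\begin{equation}\label{e.standard}
H^0(f^*TX\otimes{\bf m}_0^2)=\C\, df(t^2\p_t),
\end{equation}
which means that $\tau_x$ is an immersion at $[f]$.

Take any $\varphi\in\fg_\lambda$ with $\varphi(x)=f'(0)$. The section $\varphi\circ f-df(\p_t)$ vanishes at $0$ and lies in the eigenspace for $\lambda\notin\{1,\lambda^{-1}\}$, so it is zero. Thus $f(t)=\exp(t\varphi)\cdot x$, and $[f]$ is determined by its tangent direction. Hence $\tau_x$ is an embedding.

{\em Step 3: $\sC_x$ is nondegenerate.} Let $E$ be the distribution spanned by the VMRT on the open orbit. Its Frobenius bracket $\wedge^2E_x\to T_xX/E_x$ is $\sigma$-equivariant, so it vanishes because $\lambda^2\neq\lambda$. By homogeneity $E$ is integrable, and Lemma \ref{l.span} applies.

{\em Step 4: no nonzero $\psi\in\fu$ vanishes to order at least $2$ at $x$.} Otherwise, after taking brackets with elements of $\fg_\lambda$, we may assume that the order is exactly $2$. Let $A:\Sym^2T_xX\to T_xX$ be the quadratic part of $\psi$. If $\varphi\in\fg_\lambda$ has value $w$ at $x$, then $[\varphi,\psi]\in\fu$ vanishes at $x$ and has linear part $2A_w$. Hence $A_w$ is a nilpotent element of $\aut(\widehat\sC_x)$.

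Applying (\ref{e.standard}) to $\psi\circ f$ gives $A(\xi,\xi)\in\C\xi$ for all $\xi\in\widehat\sC_x$. Since $A_\xi$ is nilpotent, $A(\xi,\xi)=0$. Lemma \ref{l.nil} now gives $A=0$, a contradiction.

By Step 4, the map $\fg_\lambda\to T_xX$ is bijective and $[\fg_\lambda,\fg_\lambda]\subset\fu\cap\fg_{\lambda^2}=0$. So $\exp(\fg_\lambda)$ is an $n$-dimensional vector group with an open orbit on $X$. By Step 2 and Theorem \ref{t.known} (iii), $X$ has an action of Euler type at a general point. This action is linear because $G\subset{\rm PGL}(V)$.
\end{proof}

\section{Jets of order four of prime Fano manifolds}

A {\em prime Fano manifold} is a nonsingular variety $X\subset\BP V$ which is covered by lines and whose Picard group is generated by $\sO_X(1)$. Its VMRT refers to an irreducible component of the space of lines covering $X$. This VMRT is nonsingular at a general point, so it is automatically irreducible if its dimension is at least $(n-1)/2$.

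We identify a symmetric bilinear map $A:\Sym^2W\to W$ with the quadratic vector field $A(z,z)$.

\begin{lemma}\label{l.curvature}
Let $Y\subset\BP W$ be irreducible, nonsingular and nondegenerate, of codimension at least $2$. Put $\fh_0=\aut(\widehat Y)$. Let $\fh_1$ be the space of $A:\Sym^2W\to W$ such that $A_w\in\fh_0$ for all $w \in W$ and $A(\xi,\xi)=\ell_A(\xi)\xi$ on $\widehat Y$ for some $\ell_A\in W^*$. Then $[\fh_1,\fh_1]=0$, and any linear map $R:\wedge^2W\to\fh_1$ satisfying
\begin{equation}\label{e.Bianchi}
R(u,v)_w+R(v,w)_u+R(w,u)_v=0\qquad(u,v,w\in W)
\end{equation}
is zero.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1.2]{HM05}, the second prolongation of $\aut(\widehat Y)$ vanishes for every irreducible nonsingular nondegenerate $Y\subsetneq\BP W$. Hence $[\fh_1,\fh_1]=0$, and $\fh=W\oplus\fh_0\oplus\fh_1$ is a graded Lie algebra of vector fields. It contains the Euler field $\varepsilon$. Let $\kappa$ be its Killing form.

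We first show that $A\mapsto\ell_A$ is injective. Suppose $\ell_A=0$. For $\xi\in\widehat Y$, the element $[A,\xi]\in\fh_0$ is nilpotent by Lemma \ref{l.nil} and commutes with $\varepsilon$. Therefore
$$\kappa(A,\xi)=\kappa([\varepsilon,A],\xi)=\kappa(\varepsilon,[A,\xi])=0.$$
Since $\widehat Y$ spans $W$ and $\fh$ is graded, $A$ lies in the kernel of $\kappa$, hence in the radical of $\fh$. Elements of $[\fh,{\rm rad}\,\fh]$ are ad-nilpotent, so every $A_w$ is nilpotent. By Lemma \ref{l.nil}, $A=0$.

Next, differentiating the definition of $\ell_A$ gives
\begin{equation}\label{e.polar}
2A(\xi,a)=\ell_A(\xi)a+\ell_A(a)\xi\qquad(a\in T_\xi).
\end{equation}
We may assume that there is a nonzero $A\in\fh_1$. Scale a general $\xi\in\widehat Y$ so that $\ell_A(\xi)=2$. Then $A_\xi$ acts by $2,1,0$ on $\C\xi$, $T_\xi/\C\xi$, $W/T_\xi$. Decompose a general $\eta\in\widehat Y$ into eigenvectors as $\eta_2+\eta_1+\eta_0$, where $0\neq\eta_2\in\C\xi$. The curve $\eta(t)=t^2\eta_2+t\eta_1+\eta_0$ lies in $\widehat Y$, and
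$$\eta(t)\wedge\eta'(t)=t^2\,\eta_1\wedge\eta_2+2t\,\eta_0\wedge\eta_2+\eta_0\wedge\eta_1.$$
So $\xi\wedge\eta$ lies in the span of the tangent lines of $Y$. Hence these lines span $\wedge^2W$.

Put $c(u,v,w)=\ell_{R(u,v)}(w)$. For $\xi\in\widehat Y$, $a\in T_\xi$ and $u\in W$, evaluate (\ref{e.Bianchi}) for the triple $(\xi,a,u)$ on $\xi$. By (\ref{e.polar}), the result is
$$2R(\xi,a)_\xi\, u=c(\xi,u,\xi)\,a+\big(c(\xi,u,a)-2c(a,u,\xi)\big)\,\xi .$$
Take $\xi$ and $u$ general in $\widehat Y$. The left side then lies in $T_u$, while $\xi\notin T_u$. Since $Y$ is nondegenerate of codimension at least $2$, its secant variety has dimension at least $\dim Y+2$. By Terracini's lemma, $T_\xi\not\subset T_u+\C\xi$. It follows that
$$c(\xi,u,\xi)=0,\qquad c(\xi,u,a)=2c(a,u,\xi).$$
By linearity and continuity, these hold for all $u\in W$, $\xi\in\widehat Y$ and $a \in T_\xi$. Differentiating the first gives $c(\xi,u,a)=-c(a,u,\xi)$, so both sides of the second vanish. As the tangent lines span $\wedge^2W$, the form $c$ is symmetric in its first and third arguments. It is alternating in the first two, so $c=0$. Hence $R=0$.
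\end{proof}

\begin{theorem}\label{t.prime}
A linearly normal prime Fano manifold $X\subset\BP V$ is Euler-symmetric if and only if, at a general point, its VMRT is irreducible and it is Euler-symmetric to order $4$.
\end{theorem}

\begin{proof}
The conditions are necessary by \cite[Theorem 3.7 and Proposition 5.4 (ii)]{FH}. For the converse, take a holomorphic family of $4$-homogeneous frames on a small open set $U$ of general points.

By Lemma \ref{l.move} (ii), the space $F^2_x$ is transported along any path in $U$ by the flow of a time-dependent linear vector field. So it stays in one ${\rm GL}(W)$-orbit. After a holomorphic linear change of $f_1,\dots,f_n$, we may assume that $F^2_x=F^2$ is constant. Then $\beta_0(v)$ preserves $F^2$, and hence its base locus $B\subset\BP W$.

We claim that $B$ is the set of directions of lines on $X$ through any given point of $U$. Such directions certainly lie in $B$. Conversely, let $(e_a)$ be the basis of $V$ dual to the frame, and put $e_\xi=\sum_k\xi_ke_k$ for $\xi\in W$. We have $D_ve_b=-\sum_a\omega_{ab}(v)e_a$. The parts of degree $0$ and $1$ of (\ref{e.main}) give, modulo $e_0$,
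$$D_ve_0\equiv e_v,\qquad D_ve_\xi\equiv-\alpha_0(v)e_\xi-e_{\beta_0(v)\xi}+\sum_{d(a)=2}(\p_\xi\p_vP_a)e_a,$$
where $\beta_0(v)$ is viewed as an endomorphism of $W$. Solve the equations $x'=\xi$ and $\xi'=\beta_0(x')\xi$ with $0\neq\xi(0)\in\widehat B$. Then $\xi(t)$ stays in $\widehat B$, so the last sum vanishes for $v=\xi(t)$. The plane spanned by $e_0$ and $e_\xi$ is therefore constant, and $x(t)$ moves on a line. This proves the claim.

Thus the VMRT is a component $Y$ of $B$, independent of $x\in U$. Define $\fh_0$ and $\fh_1$ as in Lemma \ref{l.curvature}. Then $\beta_0$ takes values in $\fh_0$. By Lemma \ref{l.move} (i), we have $\delta_1F^1\subset F^2$ and $\delta_1F^2\subset F^3$. The first inclusion shows that the value of $\beta_1$ at $\xi\in\widehat Y$ is $-\alpha_1(\xi)\xi$. The two together show that $[\p_w,\delta_1]$ preserves $F^2$, so $[\p_w,\beta_1]\in\fh_0$. Hence $\beta_1$ takes values in $\fh_1$.

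Recall that $D_vz_k$ is the $k$-th coefficient of $\beta(v)$. Equality of mixed derivatives gives the Maurer--Cartan equation
\begin{equation}\label{e.MC}
d\beta(u,v)+[\beta(u),\beta(v)]=0 .
\end{equation}
Its part of degree $-1$ says that $\beta_0$ defines a torsion-free connection on $U$. The span of $Y$ is parallel, hence integrable. By Lemma \ref{l.span}, $Y$ is nondegenerate.

If $Y$ has codimension at most $1$, then $X$ has index $\dim Y+2\geq n$. In this case $X$ is a projective space or a quadric by \cite{KO}, and we are done. Otherwise Lemma \ref{l.curvature} applies. The part of degree $1$ of (\ref{e.MC}) reads
\begin{align*}
R(u,v)&:=d\beta_1(u,v)+[\beta_0(u),\beta_1(v)]-[\beta_0(v),\beta_1(u)]\\
&\phantom{:}=[\p_u,\beta_2(v)]-[\p_v,\beta_2(u)].
\end{align*}
The first expression lies in $\fh_1$ and the second satisfies (\ref{e.Bianchi}). So $R=0$. Since also $[\fh_1,\fh_1]=0$, the truncation $\gamma=\beta_{-1}+\beta_0+\beta_1$ itself satisfies (\ref{e.MC}).

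Fix $x_0\in U$. By the Frobenius theorem, for $x$ near $x_0$ there are local biholomorphisms $\phi_x$ of $W$ near $0$ with $\phi_{x_0}={\rm id}$ and $D_v\phi_x=\gamma(v)\circ\phi_x$. The Jacobian of $\gamma(v)$ lies in $\fh_0$ at every point, so the Jacobian of $\phi_x$ preserves $\widehat Y$. Put $\psi(x)=\phi_x^{-1}(0)$. Differentiating $\phi_x(\psi(x))=0$ gives $d\phi_x(d\psi(v))=v$. Thus $\psi$ is a local chart on $X$ in which the VMRT is constantly equal to $Y$.

In this chart, the dilation of ratio $1/2$ about any point preserves the VMRT. It extends to an automorphism of $X$ by Theorem \ref{t.known} (ii), and this automorphism is projective because $X$ is linearly normal. Theorem \ref{t.finite} completes the proof.
\end{proof}

\begin{example}\label{e.SL3}
Let $X$ be the closure in ${\rm Gr}(3,\C^3\oplus\C^3)$ of the set of graphs of elements of ${\rm SL}_3$. It is a nonsingular hyperplane section, and hence a linearly normal prime Fano manifold. Its VMRT is a nonsingular hyperplane section of $\BP^2\times\BP^2$, so it is irreducible. Exchanging the two summands induces $g\mapsto g^{-1}$, a homothety of ratio $-1$ at the identity. So $X$ is Euler-symmetric to order $3$ at every point of ${\rm SL}_3$.

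However, $\aut(X)=\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ (\cite{Ru}; see also \cite[Proposition 2.8]{CFL}). The isotropy algebra at the identity acts by the adjoint representation, so $X$ is not Euler-symmetric. Thus Theorem \ref{t.Fano} fails for the scalar $-1$, and Theorem \ref{t.prime} fails for order $3$.
\end{example}

This example is one of the symmetric varieties of Picard number one described in \cite{Ru}. Our arguments do not decide whether all exceptions are of this kind.

\begin{question}
Let $X$ be a Fano manifold of Picard number one with a homothety of ratio $-1$ at a general point. If $X$ has no Euler-symmetric embedding, must ${\rm Aut}(X)$ be reductive?
\end{question}

\begin{thebibliography}{HM05}

\bibitem[CFL]{CFL} Y. Chen, B. Fu and Q. Li, Rigidity of projective symmetric manifolds of Picard number 1 associated to composition algebras, arXiv:2212.02799.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, Finite projective schemes in linearly general position, J. Algebraic Geom. 1 (1992), 15--30.

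\bibitem[FH]{FH} B. Fu and J.-M. Hwang, Euler-symmetric projective varieties, Algebr. Geom. 7 (2020), 377--389. Statements are numbered as in arXiv:1707.06764.

\bibitem[FH2]{FH2} B. Fu and J.-M. Hwang, Contact fundamental forms and adjoint varieties, arXiv:2609.02105.

\bibitem[HM98]{HM98} J.-M. Hwang and N. Mok, Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation, Invent. Math. 131 (1998), 393--418.

\bibitem[HM01]{HM01} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1, J. Math. Pures Appl. 80 (2001), 563--575.

\bibitem[HM04]{HM04} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves, Asian J. Math. 8 (2004), 51--63.

\bibitem[HM05]{HM05} J.-M. Hwang and N. Mok, Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation, Invent. Math. 160 (2005), 591--645.

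\bibitem[HY]{HY} J.-M. Hwang and K. Yamaguchi, Characterization of Hermitian symmetric spaces by fundamental forms, Duke Math. J. 120 (2003), 621--634.

\bibitem[Ke]{Ke} S. Kebekus, Families of singular rational curves, J. Algebraic Geom. 11 (2002), 245--256.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, Characterizations of complex projective spaces and hyperquadrics, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[L1]{L1} J. M. Landsberg, Differential-geometric characterizations of complete intersections, J. Differential Geom. 44 (1996), 32--73.

\bibitem[L2]{L2} J. M. Landsberg, On the infinitesimal rigidity of homogeneous varieties, Compositio Math. 118 (1999), 189--201.

\bibitem[LR]{LR} J. M. Landsberg and C. Robles, Fubini--Griffiths--Harris rigidity and Lie algebra cohomology, Asian J. Math. 16 (2012), 561--586.

\bibitem[Ru]{Ru} A. Ruzzi, Geometrical description of smooth projective symmetric varieties with Picard number one, Transform. Groups 15 (2010), 201--226.

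\bibitem[Se]{Se} Y. Se-ashi, On differential invariants of integrable finite type linear differential equations, Hokkaido Math. J. 17 (1988), 151--195.

\end{thebibliography}

\end{document}
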